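\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}

\title[Inverses in matrix groups by elementary averaging]
{Equidistribution of a matrix and its inverse by elementary averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Perret-Gentil's theorem that the pairs
$(g,g^{-1}x)$, with $g$ in $\GL_n(\F_p)$ ($n\ge2$) or $\SL_n(\F_p)$ ($n\ge3$),
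become uniformly distributed as $p\to\infty$. Two changes of variable in the
relevant exponential sum replace Deligne's theorem and the
Fouvry--Katz--Laumon stratification. The argument also lowers the error term
from $p^{-1/2+o(1)}$ to $p^{-1+o(1)}$, and to the optimal $O_n(1/p)$ when
$n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $p$ is a prime. We place vectors over $\F_p$ in the unit
cube through the map
\[
\eta:\F_p^k\to[0,1)^k,\qquad (y_1,\dots,y_k)\mapsto(\{y_1/p\},\dots,\{y_k/p\}),
\]
where braces denote fractional parts. A pair of $n\times n$ matrices is
regarded as a vector of length $k=2n^2$.

\subsection{The question of Hu and Li}

A residue and its modular inverse are jointly equidistributed, by classical
bounds on Kloosterman sums (see the survey \cite{Shp12}). Hu and Li
\cite{HL13} extended this to $\GL_n(\F_p)$. They observed that the analogous
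statement is false for $\SL_2(\F_p)$, and conjectured it for $\SL_n(\F_p)$ with
$n\ge3$. Perret-Gentil proved the conjecture in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{PG18}}]\label{thm:PG}
Suppose that
\begin{equation}\label{eq:G}
G=\GL_n\ \text{ with }n\ge2,\qquad\text{or}\qquad G=\SL_n\ \text{ with }n\ge3.
\end{equation}
Put $\kappa=n^2+1$ in the first case and $\kappa=n^2+2$ in the second. If
$x\in G(\Z)$ and $R\subset[0,1]^{2n^2}$ is a product of intervals, then
\[
\frac{|\{g\in G(\F_p):\eta(g,g^{-1}x)\in R\}|}{|G(\F_p)|}
=\meas(R)+O_n\left(\frac{(\log p)^{\kappa}}{\sqrt p}\right).
\]
In particular, these points become uniformly distributed as $p\to\infty$. For
convex $R\subset[0,1]^{2n^2}$, the formula holds with the error term raised to
the power $1/(2n^2)$.
\end{theorem}

\subsection{A sharper error term}

We obtain Theorem \ref{thm:PG} from an explicit inequality.

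\begin{theorem}\label{thm:main}
Let $G$ be as in \eqref{eq:G}, let $x\in G(\F_p)$, and set
\[
\Delta=\frac{2n^2}{p}+\frac{2(2+\log p)^{2n^2}}{p^{n-1}-1}.
\]
Every product of intervals $R\subset[0,1]^{2n^2}$ satisfies
\[
\left|\frac{|\{g\in G(\F_p):\eta(g,g^{-1}x)\in R\}|}{|G(\F_p)|}
-\meas(R)\right|\le\Delta.
\]
For convex $R\subset[0,1]^{2n^2}$, the left-hand side is
$O_n(\Delta^{1/(2n^2)})$.
\end{theorem}

\begin{remark}
For $n\ge3$ we have $\Delta\ll_n1/p$. This order is optimal, since the box
$(0,1/p)\times[0,1]^{2n^2-1}$ contains none of the points. For $\GL_2$ we have
$\Delta\ll(\log p)^8/p$.
\end{remark}

\subsection{Comparison with earlier work}

As in \cite{HL13,PG18}, the problem comes down to bounding the normalized
matrix Kloosterman sums
\begin{equation}\label{eq:K}
K(A,B)=\frac1{|G(\F_p)|}\sum_{g\in G(\F_p)}\psi\big(\tr(Ag+g^{-1}B)\big),
\qquad \psi(t)=e^{2\pi it/p},
\end{equation}
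for $A,B\in M_n(\F_p)$ not both zero.

\subsubsection{General linear groups}
Hu and Li use the bound $K(A,B)\ll_np^{-1/2}$ of Ferguson, Hoffman, Luca,
Ostafe and Shparlinski \cite[Lemma 5]{FHLOS10}, who average over scalar
matrices and apply Weil's bound. Erd\'elyi and T\'oth
\cite[Corollary 1.11]{ET24} later found the sharp order $p^{1-n}$, which is
already enough for the $\GL_n$ case of Theorem \ref{thm:main} up to constants.
They deduce it from finer estimates, proved with \'etale cohomology when $A$ or
$B$ is invertible and with a double coset decomposition when both are singular.
For the entries of $g$ alone, that is, for $B=0$, Gorodetsky \cite{Gor26} has
recently given an elementary treatment based on an exact formula of Hodges.

\subsubsection{Special linear groups}
Here there are too few scalar matrices to average over. The proof in
\cite{PG18} shows by a series of matrix computations that the phase in
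\eqref{eq:K} is nonconstant. It then saves $p^{-1/2}$ using Deligne's theorem
and Katz's bounds on Betti numbers, and reaches the exponent $\kappa$ through
the Fouvry--Katz--Laumon stratification. We know of no other earlier proof for
$\SL_n$.

\subsubsection{The present argument}
We show that $|K(A,B)|\le2/(p^{n-1}-1)$ for both families at once
(Proposition \ref{prop:K}). The proof uses only orthogonality of characters and
transitivity on nonzero vectors. Along the cosets of a suitable unipotent
subgroup, \emph{both} $g$ and $g^{-1}$ are affine functions of the parameters,
so the sum over a coset vanishes unless two vectors of length $n-1$ coincide.
A block diagonal subgroup moves one of these vectors and fixes the other, so
they rarely coincide. The saving is large enough to absorb all logarithms, and
no stratification is needed.

The first step has precedents. The case $B=0$ on $\SL_n$ is handled in
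\cite[Lemma 4]{FHLOS10} by summing over one row of $g$. Averaging over
unipotent subgroups and the Levi decomposition of the stabilizer of a line both
appear in \cite[Section 2]{ET24}, and elementary matrices serve to test for
constancy in \cite[Section 3.2]{PG18}. Our contribution is to follow this step
by a second average, which bounds the number of surviving terms for all $(A,B)$
without evaluating them.

\begin{notation}
We write $\Prob$ and $\E$ for probability and expectation on finite sets, and
$\meas$ for Lebesgue measure. A subscript on $O$ or $\ll$ lists the parameters
on which the implied constant may depend.
\end{notation}

\section{Tools}

\subsection{From characters to discrepancy}

The following lemma is the standard completion method of P\'olya and
Vinogradov.

\begin{lemma}\label{lem:completion}
Let $X$ be a random vector in $\F_p^k$ such that
$|\E\,\psi(h\cdot X)|\le\varepsilon$ for all nonzero $h\in\F_p^k$. For every
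product of intervals $R=I_1\times\dots\times I_k\subset[0,1]^k$,
\[
\big|\Prob(\eta(X)\in R)-\meas(R)\big|\le\frac kp+\varepsilon(2+\log p)^k.
\]
\end{lemma}

\begin{proof}
The set $J_i=\{a\in\{0,\dots,p-1\}:a/p\in I_i\}$ consists of consecutive
integers. Its indicator function on $\F_p$ is
$y\mapsto\sum_{t\in\F_p}c_i(t)\psi(ty)$, where
$c_i(t)=p^{-1}\sum_{a\in J_i}\psi(-ta)$. Therefore
\[
\Prob(\eta(X)\in R)=\sum_{h\in\F_p^k}c_1(h_1)\cdots c_k(h_k)\,\E\,\psi(h\cdot X).
\]
The numbers $c_i(0)=|J_i|/p$ and $\meas(I_i)$ lie in $[0,1]$ and differ by at
most $1/p$, so the term $h=0$ is within $k/p$ of $\meas(R)$. For
$0<|t|\le p/2$, summing a geometric series gives
$|c_i(t)|\le1/(p|\sin(\pi t/p)|)\le1/(2|t|)$. Hence
$\sum_{t\in\F_p}|c_i(t)|\le2+\log p$, and the terms $h\ne0$ contribute at most
$\varepsilon(2+\log p)^k$ in absolute value.
\end{proof}

To pass from boxes to convex sets we use, as does \cite{PG18}, a classical
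inequality valid for any point set. It is the only result that our proof
quotes.

\begin{lemma}[{\cite[Theorem 1.12]{DT97}}]\label{lem:convex}
Let $Y$ be uniform on a finite nonempty subset of $[0,1)^k$. If
$|\Prob(Y\in R)-\meas(R)|\le D$ for all products of intervals
$R\subset[0,1]^k$, then $|\Prob(Y\in R)-\meas(R)|\ll_kD^{1/k}$ for all convex
$R\subset[0,1]^k$.
\end{lemma}

\subsection{Kloosterman sums on $\GL_n$ and $\SL_n$}

Let $G$ be as in \eqref{eq:G}. Write $G_m=\GL_m(\F_p)$ if $G=\GL_n$, and
$G_m=\SL_m(\F_p)$ if $G=\SL_n$. For $m\in\{n-1,n\}$, every nonzero row vector
of length $m$ is the first row of a matrix in $G_m$: extend it to a basis and,
in the special linear case (where $m\ge2$), rescale the second row. So $G_m$
acts transitively on these vectors, and therefore
\begin{equation}\label{eq:transitive}
\text{if $v\neq0$ and $\gamma$ is uniform in $G_m$, then $v\gamma$ is uniform
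in $\F_p^m\setminus\{0\}$.}
\end{equation}

\begin{proposition}\label{prop:K}
If $G$ is as in \eqref{eq:G} and $A,B\in M_n(\F_p)$ are not both zero, then
\[
|K(A,B)|\le\frac{2}{p^{n-1}-1}.
\]
\end{proposition}

\begin{proof}
The substitution $g\mapsto g^{-1}$ gives $K(A,B)=K(B,A)$. For a permutation
matrix $s$, the substitution $g\mapsto s^{-1}gs$ gives
$K(A,B)=K(sAs^{-1},sBs^{-1})$. We may thus assume that the first row $a$ of $A$
is nonzero.

Let $g$ be uniform in $G_n$ and put $\phi(g)=\tr(Ag+g^{-1}B)$. For
$M\in M_n(\F_p)$, let
\[
\rho(M)=(M_{12},\dots,M_{1n})
\]
be its first row with the first entry removed.

\smallskip
\emph{First average.} Let $w\in\F_p^{n-1}$ be a uniform column vector,
independent of $g$, and consider
\[
u=\begin{pmatrix}1&0\\w&I_{n-1}\end{pmatrix}\in G_n,\qquad
u^{-1}=\begin{pmatrix}1&0\\-w&I_{n-1}\end{pmatrix}.
\]
Since $\tr(Mu)=\tr M+\rho(M)w$ and $\tr(u^{-1}M)=\tr M-\rho(M)w$, we have
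\[
\phi(gu)=\phi(g)+\big(\rho(Ag)-\rho(g^{-1}B)\big)w.
\]
The product $gu$ is uniform in $G_n$, so $K(A,B)=\E\,\psi(\phi(gu))$. For fixed
$g$, the average over $w$ is zero unless $\rho(Ag)=\rho(g^{-1}B)$. Hence
\begin{equation}\label{eq:first}
|K(A,B)|\le\Prob\big(\rho(Ag)=\rho(g^{-1}B)\big).
\end{equation}

\emph{Second average.} Let $\gamma$ be uniform in $G_{n-1}$, independent of
$g$, and consider
\[
d=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}\in G_n.
\]
Then $\rho(Md)=\rho(M)\gamma$ and $\rho(d^{-1}M)=\rho(M)$. As $gd$ is uniform
in $G_n$, we may substitute it for $g$ in \eqref{eq:first}, which gives
\[
|K(A,B)|\le\Prob\big(\rho(Ag)\gamma=\rho(g^{-1}B)\big).
\]
For fixed $g$ with $\rho(Ag)\ne0$, this event has probability at most
$1/(p^{n-1}-1)$, by \eqref{eq:transitive} with $m=n-1$. By
\eqref{eq:transitive} with $m=n$, the first row $ag$ of $Ag$ is a uniform
nonzero vector, so $\rho(Ag)=0$ with probability $(p-1)/(p^n-1)$. Altogether,
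\[
|K(A,B)|\le\frac1{p^{n-1}-1}+\frac{p-1}{p^n-1}\le\frac2{p^{n-1}-1}.\qedhere
\]
\end{proof}

\begin{remark}
For $\SL_2$ the second average is unavailable, because $\SL_1$ is trivial. This
agrees with the obstruction found by Hu and Li: on $\SL_2$, one has
$(g^{-1})_{11}=g_{22}$.
\end{remark}

\section{Proofs of Theorems \ref{thm:PG} and \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:main}}

Let $g$ be uniform in $G(\F_p)$ and let $X=(g,g^{-1}x)\in\F_p^{2n^2}$. View a
nonzero $h\in\F_p^{2n^2}$ as a pair of matrices $(h_1,h_2)$. Then
\[
h\cdot X=\tr(h_1^tg)+\tr(h_2^tg^{-1}x)=\tr(h_1^tg+g^{-1}xh_2^t),
\]
so $\E\,\psi(h\cdot X)=K(h_1^t,xh_2^t)$. As $x$ is invertible, the matrices
$h_1^t$ and $xh_2^t$ are not both zero. By Proposition \ref{prop:K}, we can
apply Lemma \ref{lem:completion} with $k=2n^2$ and
$\varepsilon=2/(p^{n-1}-1)$. This gives the bound $\Delta$ for products of
intervals, and Lemma \ref{lem:convex} with $Y=\eta(X)$ gives the bound for
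convex sets. \qed

\subsection{Proof of Theorem \ref{thm:PG}}

Apply Theorem \ref{thm:main} to the reduction of $x$ modulo $p$. Since $n\ge2$,
\[
\Delta\ll_n\frac{(\log p)^{2n^2}}{p}\ll_n\frac{(\log p)^\kappa}{\sqrt p},
\]
which yields the stated errors both for products of intervals and for convex
sets, with constants depending only on $n$. \qed

\end{document}
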